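\documentclass[twocolumn,english,aps,prb,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Pm}{\mathsf{P}}

\begin{document}

\title{From Three Spins to Two: Shorter Algorithmic Benchmarks for Exchange-Only Hardware}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exchange-only (EO) processors are now large enough for algorithmic benchmarks, whose cost is set by the number of exchange pulses. The best pulse-level compilation known to us of the quantum Fourier transform (QFT) and of dense QAOA on a chain uses Parity Twine, with about 26.7 pulses per pair of qubits. We reduce this to ten. We encode $N$ qubits in $2N+1$ spins that share one gauge spin, keeping singlet initialization and singlet-triplet readout. In this encoding a controlled phase $\theta$ combined with a SWAP acts on only four spins. We prove that ten nearest-neighbor pulses realize this gate exactly for all $|\theta|\le 2\pi/3$. We also give explicit sequences with twelve pulses on that range and with fourteen pulses for every angle. The exact QFT then takes $5N^2-2N$ pulses, asymptotically 62\% fewer than with Parity Twine, on one third fewer dots. Dense QAOA saves between 47\% and 62\%. If input and output must be ordinary three-spin qubits, the QFT still saves 55\%. All results are analytic.
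\end{abstract}

\maketitle

\section{Introduction\label{sec_intro}}

An exchange-only (EO) qubit stores one bit of quantum information in three electron spins and is controlled entirely by pulses of the exchange interaction~\cite{DiVincenzo2000,Kempe2001}. Processors with 54 quantum dots have been built~\cite{hrl_qpu}. Since every pulse contributes error, the pulse count largely decides which algorithms such a device can run.

This count is dominated by two-qubit gates. On a line, the Fong--Wandzura sequence needs 18 pulses for a gate locally equivalent to $\mathrm{CX}$~\cite{FongWandzura}, and 12 suffice if all dots are coupled to each other~\cite{Setiawan2014}. Later work constructed controlled phases of arbitrary angle~\cite{Zeuch2014,Zeuch2020}, shortened the gate time~\cite{IvanovaRohling2024}, and optimized sequences for many dot layouts, including the combination of $\mathrm{CX}$ and $\mathrm{SWAP}$ known as $\mathrm{DCX}$~\cite{Chadwick2025}.

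Recently, Lohof, Ginzel and Lechner~\cite{Lohof2026} combined these sequences with Parity Twine~\cite{twine} to compile the quantum Fourier transform (QFT) and the quantum approximate optimization algorithm (QAOA). Each pair of qubits costs one $\mathrm{DCX}$, with 25.67 pulses on average, and one phase pulse. This is 22--25\% less than with SWAP networks~\cite{Fowler2004,Crooks2018}. A competing QFT for chains uses $N^2-N$ $\mathrm{CX}$ gates~\cite{Coote2026}, or two per pair. We know of no lower pulse count for these algorithms.

All of these compilations keep the three-spin blocks intact between gates, but the hardware does not require this. Hoffman \textit{et al.}\ proposed working in the entire spin-zero manifold~\cite{Hoffman2026}, which has since been benchmarked on 48 spins~\cite{Carr2026}. That approach gives up the notion of one- and two-qubit gates, and with it a direct way to compile a circuit.

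In this paper we use an encoding between these two choices, with two spins per qubit and a single shared gauge spin. Its states are Affleck--Kennedy--Lieb--Tasaki (AKLT) states~\cite{AKLT} with vacancies, so two neighboring qubits never have total spin two. We show that this property permits a controlled phase combined with a SWAP in ten pulses, which lowers the cost per pair from 26.67 to 10.

Several ingredients are borrowed. The encoding is an analogue of the dense encodings of anyons, where entangling gates are also easier than in sparse ones~\cite{RowellWang,Zhan2024}. The three-pulse building block of Sec.~\ref{sec_explicit} is due to Zeuch, Cipri and Bonesteel~\cite{Zeuch2014}, and the logical circuits are known SWAP networks. Our contributions are the use of this encoding with exchange pulses, the four-spin sequences with their proofs, and the resulting resource counts.

We proceed as follows. Section~\ref{sec_code} introduces the encoding, and Sec.~\ref{sec_gate} constructs the two-qubit gate. In Sec.~\ref{sec_alg} we derive resource counts for the QFT and QAOA and treat conversion from and to ordinary EO qubits. Section~\ref{sec_summary} summarizes the results and their limits. The Appendix contains the existence proof for the ten-pulse sequence.

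\section{A Chain Encoding for Exchange-Only Qubits\label{sec_code}}

We assume only a path of dots with nearest-neighbor exchange. A pulse on spins $i,j$ is
\begin{equation}
U_{ij}(\tau)=1+(e^{i\tau}-1)\Pi_{ij},
\end{equation}
where $\Pi_{ij}$ projects onto their singlet. Angles are taken modulo $2\pi$, and $U_{ij}(\pi)=\Pm_{ij}$ swaps the spins. As in Refs.~\cite{Chadwick2025,Lohof2026}, every pulse counts once, whatever its angle.

\subsection{Encoding, Initialization and Readout}

Let $\ket S$ be the singlet of two spins and $\ket{T_\alpha}=(\sigma_\alpha\otimes1)\ket S$, $\alpha=x,y,z$, the triplets. An ordinary EO qubit with bit value $x$ and gauge state $g\in\mathbb C^2$ is $V_xg$, where
\begin{equation}
V_0g=g\otimes\ket S,\qquad V_1g=\frac1{\sqrt3}\sum_\alpha\sigma_\alpha g\otimes\ket{T_\alpha}.
\end{equation}
Both maps are isometries that commute with global rotations. They turn one spin into that spin and a new pair on its right.

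We apply them repeatedly to the leftmost spin. On spins $0,1,\dots,2N$ this defines the \emph{chain encoding}
\begin{align}
\ket{x_1\dots x_N;g}&=V_{x_1}\cdots V_{x_N}\,g\nonumber\\
&=\sum_{\mu}M_{\mu_1}\cdots M_{\mu_N}g\otimes\ket{\mu_1}\cdots\ket{\mu_N}.
\label{eq_code}
\end{align}
Here $\mu_j=S$ if $x_j=0$, while $\mu_j$ runs over the triplets if $x_j=1$. The matrices are $M_S=1$ and $M_{T_\alpha}=\sigma_\alpha/\sqrt3$. Position $j$ of the register is the pair of spins $(2j-1,2j)$.

The state $\ket{0\dots0;g}$ consists of $N$ singlets and one spin in an arbitrary state. The bit $x_j$ is read by a singlet-triplet measurement of pair $j$. Initialization and readout therefore use the same operations as for ordinary EO qubits, and no spin needs to be polarized.

\subsection{Single-Qubit Gates\label{sec_single}}

One pulse within pair $j$ is the phase gate $\mathrm{diag}(e^{i\tau},1)$ on that qubit. Phase gates can be moved through all two-qubit gates used below. We therefore track them classically and apply them only before a non-diagonal single-qubit gate or at the end of the circuit.

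By Eq.~\eqref{eq_code}, spins $0,1,2$ form an ordinary EO qubit. From $\Pm_{01}V_0=(V_0+\sqrt3V_1)/2$ we find that $U_{01}(\tau)$ acts on the first qubit as $1+(e^{i\tau}-1)\ket h\bra h$, with
\begin{equation}
\ket h=\tfrac12\big(\ket0-\sqrt3\,\ket1\big).
\end{equation}
For $\cos\tau=-1/3$ all entries of this matrix have modulus $1/\sqrt2$, so it is a Hadamard gate up to phase gates. A Hadamard gate at position 1 thus costs two pulses, including the pending phase. An arbitrary single-qubit gate consists of two Hadamard gates and phase gates, and costs at most four.

To reach other positions we use one auxiliary qubit in the state $\ket h$, which we call the \emph{head}. Its isometry is
\begin{equation}
\tfrac12(V_0-\sqrt3V_1)\,g=-\ket S\otimes g .
\end{equation}
A head at position $j$ therefore cuts the chain between its own two spins. Spin $2j$ plays the role of spin $0$ for everything on its right, and the gates just described become available at position $j+1$.

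\subsection{Gates on Four Spins\label{sec_four}}

Consider two neighboring pairs and label their spins $1,2,3,4$. A pulse sequence acts separately on the sectors of total spin $0$, $1$ and $2$. Omitting magnetic quantum numbers, these have the bases
\begin{equation}
\{\ket{TT}_0,\ket{SS}\},\quad\{\ket{TT}_1,\ket{ST},\ket{TS}\},\quad\{\ket{TT}_2\}.
\end{equation}

Every pulse fixes $\ket{TT}_2$ and has the same determinant in the other two sectors. Suppose a diagonal sequence gives all three states $\ket{TT}_J$ the same phase, as it must for ordinary EO qubits with arbitrary gauge. That phase is then 1, and equality of the determinants forces the controlled phase to vanish. This obstruction is known~\cite{Zeuch2014,Marvian2024}.

The chain encoding avoids it. If both bits are 1, Eq.~\eqref{eq_code} contains the factor
\begin{equation}
M_{T_\alpha}M_{T_\beta}=\tfrac13\Big(\delta_{\alpha\beta}+i\sum_\gamma\epsilon_{\alpha\beta\gamma}\sigma_\gamma\Big).
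\end{equation}
It has no symmetric traceless part in $\alpha,\beta$, so $\ket{TT}_2$ never occurs. Moreover, $M_S$ commutes with every $M_{T_\alpha}$. Now suppose that a sequence acts as
\begin{align}
\ket{SS}&\mapsto\lambda_{00}\ket{SS},&\ket{TT}_{0,1}&\mapsto\lambda_{11}\ket{TT}_{0,1},\nonumber\\
\ket{ST}&\mapsto\lambda_{01}\ket{TS},&\ket{TS}&\mapsto\lambda_{10}\ket{ST}.
\label{eq_target}
\end{align}
Inserting this into Eq.~\eqref{eq_code} shows that, at any position and for any $g$, it preserves the encoding. Up to phase gates it implements the \emph{crossing gate}
\begin{equation}
G(\theta)=\mathrm{SWAP}\cdot\mathrm{diag}(1,1,1,e^{i\theta}),\quad e^{i\theta}=\frac{\lambda_{00}\lambda_{11}}{\lambda_{01}\lambda_{10}}.
\label{eq_G}
\end{equation}

For calculations we represent spin-one states by the amplitudes for a single flipped spin at sites $1,\dots,4$:
\begin{gather}
\ket{ST}=\tfrac1{\sqrt2}(1,-1,0,0),\quad\ket{TS}=\tfrac1{\sqrt2}(0,0,1,-1),\nonumber\\
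\ket{TT}_1=\tfrac12(-1,-1,1,1).
\end{gather}
We also write $\ket\pm=(\ket{ST}\pm\ket{TS})/\sqrt2$. In the spin-one sector $\Pi_{23}$ projects onto $(\ket{TT}_1+\ket+)/\sqrt2$. In the spin-zero sector, with a suitable sign of $\ket{TT}_0$, it projects onto $(\sqrt3\ket{TT}_0+\ket{SS})/2$.

\section{Pulse Sequences for the Crossing Gate\label{sec_gate}}

In this section we show that $G(\theta)$ can be realized exactly, up to phase gates, with
\begin{equation}
n(\theta)=\begin{cases}10&\text{if }|\theta|\le2\pi/3,\\12&\text{if }\cos\theta\ge-3/5,\\14&\text{for every }\theta\end{cases}
\label{eq_main}
\end{equation}
nearest-neighbor pulses. All three constructions reduce to products of the $2\times2$ matrices
\begin{equation}
R_w(b,\psi)=1+(e^{ib}-1)vv^\dagger,\quad v=\begin{pmatrix}\sqrt{1-w}\\ \sqrt w\,e^{i\psi}\end{pmatrix}.
\end{equation}
We write $u=(0,1)^T$. Negating all angles conjugates these matrices, so a solution for $\theta$ also gives one for $-\theta$.

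\subsection{Ten Pulses}

Let $A(\psi)=U_{12}(\psi)U_{34}(\psi)$ and $B(b)=U_{23}(b)$, and consider
\begin{equation}
W=W_4W_3W_2W_1,\quad W_k=A(\psi_k)B(b_k)A(-\psi_k).
\label{eq_W}
\end{equation}
Adjacent factors $A$ merge, and the two outer ones are phase gates. The remaining sequence has the form $BABABAB$, with ten pulses in seven time steps.

Each $W_k$ fixes $\ket-$. On $(\ket{TT}_1,\ket+)$ it acts as $R_{1/2}(b_k,\psi_k)$, and on $(\ket{TT}_0,\ket{SS})$ as $R_{1/4}(b_k,2\psi_k)$. With $w_1=1/2$ and $w_2=1/4$, we require
\begin{equation}
R_{w_m}(b_4,m\psi_4)\cdots R_{w_m}(b_1,m\psi_1)\,u=-u,\quad m=1,2.
\label{eq_ten}
\end{equation}
Both products are then diagonal with determinant $e^{i\sum_kb_k}$. Hence $\ket{TT}_0$ and $\ket{TT}_1$ acquire the same factor $-e^{i\sum_kb_k}$. The states $\ket{SS}$ and $\ket+$ change sign while $\ket-$ does not. By Eq.~\eqref{eq_target},
\begin{equation}
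W=-G(\theta),\qquad\theta=b_1+b_2+b_3+b_4 .
\end{equation}

For $\theta=0$ a solution is
\begin{gather}
b_1=-b_2=b_3=-b_4=2\pi/3,\nonumber\\
\psi_1=\psi_3=0,\quad\psi_2=\psi_4=\arccos(-1/3).
\label{eq_swap}
\end{gather}
Indeed, for both values of $m$ the vectors $v$ of the first two factors have squared overlap $1/3$. The product of these two factors has determinant 1 and trace $2-3+3\cdot\frac13=0$, so its square is $-1$.

In Appendix~\ref{app_proof} we prove that Eq.~\eqref{eq_ten} has a solution for every $0<\theta\le2\pi/3$. This gives the first line of Eq.~\eqref{eq_main}. The proof establishes existence and does not give the angles in closed form. For each $\theta$ they are a root of the seven real equations consisting of Eq.~\eqref{eq_ten} and $\sum_kb_k=\theta$.

\subsection{Explicit Sequences with Twelve and Fourteen Pulses\label{sec_explicit}}

We start from the three-pulse block of Ref.~\cite{Zeuch2014}, written as
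\begin{gather}
L(\varphi)=U_{23}(\tau)\,U_{12}(\pi+\varphi-\tau)\,U_{23}(\tau),\nonumber\\
\tau=\varphi/2+\arcsin\big[\tfrac13\sin(\varphi/2)\big].
\end{gather}
If the pair $(1,2)$ is a triplet and spins $1,2,3$ have total spin $1/2$, the block applies the phase $e^{i\varphi}$. To check this, note that the first pulse produces the triplet and singlet amplitudes $(1+3e^{i\tau})/4$ and $\sqrt3(e^{i\tau}-1)/4$. After the second pulse these equal $e^{i\varphi}$ times their values for $-\tau$, and the third pulse returns the state to the triplet. Total spin $3/2$ is unaffected. The singlet of the pair only acquires a phase, which we drop as a phase gate.

On four spins, $L(\varphi)$ thus fixes $\ket{SS}$ and $\ket{ST}$ and multiplies $\ket{TT}_0$ by $e^{i\varphi}$. In the spin-one sector it applies the same phase to $(-1,-1,2,0)/\sqrt6=(\sqrt2\ket{TT}_1+\ket{TS})/\sqrt3$. Therefore
\begin{equation}
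L_k=U_{34}(\psi_k)L(\varphi_k)U_{34}(-\psi_k)
\end{equation}
acts on $(\ket{TT}_1,\ket{TS})$ as $R_{1/3}(\varphi_k,\psi_k)$. We require
\begin{equation}
R_{1/3}(\varphi_3,\psi_3)R_{1/3}(\varphi_2,\psi_2)R_{1/3}(\varphi_1,\psi_1)\,u=-u.
\label{eq_three}
\end{equation}
Then $L_3L_2L_1$ multiplies $\ket{TS}$ by $-1$, $\ket{TT}_0$ by $e^{i\sum\varphi_k}$, and $\ket{TT}_1$ by $-e^{i\sum\varphi_k}$.

Next we exchange the two pairs with $E=\Pm_{23}\Pm_{12}\Pm_{34}\Pm_{23}$. This fixes the spin-zero states, interchanges $\ket{ST}$ and $\ket{TS}$, and flips the sign of $\ket{TT}_1$. The product $EL_3L_2L_1$ has the form of Eq.~\eqref{eq_target}, with
\begin{equation}
\theta=\pi+\varphi_1+\varphi_2+\varphi_3\pmod{2\pi}.
\end{equation}
The outer pulses $U_{34}$ are phase gates, and the first pulse of $E$ merges with the last pulse of $L(\varphi_3)$. The count is $9+2+3=14$.

\emph{Fourteen pulses.} Take $\varphi_1=\varphi_3=\varphi\in[2\pi/3,4\pi/3]$ and $(\psi_1,\psi_2,\psi_3)=(\psi,0,-\psi)$. The first factor in Eq.~\eqref{eq_three} maps $u$ to $\chi=(\sqrt2\,Y,K)^T/3$, where $Y=(e^{i\varphi}-1)e^{-i\psi}$ and $K=2+e^{i\varphi}$. The inverse of the third factor maps $u$ to $\bar\chi$. The middle factor must therefore send $\chi$ to $-\bar\chi$. We fix $\psi$ and $\varphi_2$ by
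\begin{gather}
Y=2+\cos\varphi+i\sqrt{-2-6\cos\varphi-\cos^2\varphi},\nonumber\\
\varphi_2=\pi-2\arg(2Y+K).
\end{gather}
The radicand is positive and $|Y|^2=2-2\cos\varphi$, so such a $\psi$ exists. The component of $\chi$ orthogonal to $(\sqrt2,1)$ is a real multiple of $Y-K$, which is imaginary as required. The parallel component is a real multiple of $2Y+K$, and $\varphi_2$ turns it into minus its conjugate.

The resulting angle is $\theta=2\varphi-2\arg(2Y+K)$. It is continuous in $\varphi$, equals $\pi$ at $\varphi=2\pi/3$, and exceeds $2\pi$ at $\varphi=4\pi/3$. Together with $\theta\to-\theta$, this covers all angles.

\emph{Twelve pulses.} Take $(\psi_1,\psi_2,\psi_3)=(\psi,0,\pi)$. Now $L_3=\Pm_{34}L(\varphi_3)\Pm_{34}$ couples the first pair to spin 4 instead of spin 3, so it can be carried out halfway through the pair exchange. In time order, the sequence is
\begin{multline}
L(\varphi_1),\ U_{34}(\psi),\ L(\varphi_2),\ \Pm_{23},\ \Pm_{12},\\
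L'(\varphi_3),\ \Pm_{34},\ \Pm_{23},
\end{multline}
where $L'$ is $L$ shifted to sites $2,3,4$. Two of the swaps merge with the preceding pulse, which leaves $3+1+4+4=12$ pulses.

To solve Eq.~\eqref{eq_three}, let $y=e^{i\psi}$ and $z=y(-1+ir)$, where $r$ is a real root of
\begin{equation}
r^2+2r\sin\psi+\tfrac32\cos\psi+\tfrac34=0.
\label{eq_curve}
\end{equation}
Define the vectors
\begin{align}
\chi_0&=-\chi_3=(0,\ y/2-z),\nonumber\\
\chi_1&=(-\sqrt2,\ -y/2-z),\nonumber\\
\chi_2&=\big(\sqrt2(z-\tfrac12),\ (1-y)/2\big).
\end{align}
We have $|\chi_1|=|\chi_0|$ because $\mathrm{Re}(\bar yz)=-1$, and $|\chi_2|=|\chi_0|$ by Eq.~\eqref{eq_curve}. Each difference $\chi_k-\chi_{k-1}$ is a nonzero multiple of $v_k=(\sqrt2,e^{i\psi_k})$. Hence the $k$th factor maps $\chi_{k-1}$ to $\chi_k$ if we choose
\begin{equation}
e^{i\varphi_k}=\langle v_k|\chi_k\rangle/\langle v_k|\chi_{k-1}\rangle .
\end{equation}
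This solves Eq.~\eqref{eq_three}.

At $(\psi,r)=(2\pi/3,0)$ we obtain $(\varphi_1,\varphi_2,\varphi_3)=(\pi,2\pi/3,-2\pi/3)$ and $\theta=0$. At $(\psi,r)=(\pi/2,-3/2)$ the three phase factors are $i$, $(-4+3i)/5$ and $-1$, so $\cos\theta=-3/5$. The two points are connected on the curve~\eqref{eq_curve}: decrease $\psi$ along the larger root until the discriminant vanishes, and return along the smaller root. By continuity and $\theta\to-\theta$, every angle with $\cos\theta\ge-3/5$ occurs. This completes Eq.~\eqref{eq_main}.

\section{Near-Term Quantum Algorithms in the Chain Encoding\label{sec_alg}}

\subsection{Network Resource Estimation}

A network of $M=N(N-1)/2$ crossing gates reverses the register and lets every pair of qubits interact once. With $N$ final phase gates it implements any set of $ZZ$ couplings and $Z$ fields. The cost is at most $14M+N$ pulses, and $10M+N$ if all angles satisfy $|\theta|\le2\pi/3$.

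Table~\ref{tab_counts} compares our counts with Ref.~\cite{Lohof2026}. For the earlier methods we use the average sequence lengths given there and omit all terms linear in $N$, which favors those methods. Our entries are upper bounds that include every pulse. The advantage does not depend on the averaging, because ten pulses on a line are fewer than the twelve that the shortest known $\mathrm{CX}$-type sequence needs with all-to-all coupling~\cite{Setiawan2014,Chadwick2025}.

\begin{table}[t]
\caption{Exchange pulse counts. The first two rows contain only the term proportional to $M$, with the sequence lengths of Ref.~\cite{Lohof2026}. The QAOA rows are for one layer and include state preparation and the mixer.}
\label{tab_counts}
\begin{ruledtabular}
\begin{tabular}{lccrr}
Method & Dots & Per pair & $N{=}18$ & $N{=}50$\\
\colrule
SWAP network & $3N$ & 34 & 5202 & 41650\\
Parity Twine & $3N$ & 26.67 & 4081 & 32671\\
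\colrule
QFT & $2N+1$ & 10 & 1584 & 12400\\
QFT, explicit & $2N+1$ & 12 & 1890 & 14850\\
QFT, EO in/out & $3N$ & 12 & 2484 & 16500\\
QAOA, $|\theta|\le2\pi/3$ & $2N+3$ & 10 & 2071 & 13751\\
QAOA, any $\theta$ & $2N+3$ & 14 & 2683 & 18651\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Quantum Fourier Transform}

We use the circuit of Fowler \textit{et al.}~\cite{Fowler2004}. For $j=1,\dots,N$, qubit $j$ sits at position 1 and receives a Hadamard gate. It then moves to the right, crossing each qubit $k>j$ with $G(\pi/2^{k-j})$. The final reversed order is the bit reversal that the QFT requires.

This circuit fits the encoding well. All Hadamard gates occur at position 1, so no head is needed, and no angle exceeds $\pi/2$. Counting two pulses per Hadamard gate and $N$ final phase gates, the exact QFT takes at most
\begin{equation}
n_{\rm QFT}=10M+3N=5N^2-2N
\end{equation}
pulses. The asymptotic ratio to Parity Twine is $10/26.67\approx0.375$. With the explicit twelve-pulse gate the count is $12M+3N$, and the ratio is $0.45$.

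If disjoint pulses can run in parallel, the crossings form $2N-3$ layers of seven steps each. Every Hadamard gate except the first and the last fits into a layer in which position 1 is idle. The depth is therefore at most $7(2N-3)+5=14N-16$ pulses.

For illustration, take the model of independent pulse errors and the rate $p=1.5\times10^{-4}$ used in Ref.~\cite{Lohof2026}. For $N=18$, the probability that no pulse fails rises from about $0.54$ to $0.79$, while the number of dots falls from 54 to 37.

The approximate QFT also benefits. Suppose that only the $M_d=d(2N-d-1)/2$ pairs with $k-j\le d$ interact. We place the head to the left of qubit $j$ and apply the Hadamard gate. The qubit then crosses its at most $d$ partners and returns with gates $G(0)$, after which the head crosses it. With one pulse to correct the phase of the head and one final phase gate per qubit, and one pulse to prepare the head, the total is at most $20M_d+14N+1$. The circuit of Ref.~\cite{Coote2026} has $2M_d$ $\mathrm{CX}$ gates. Translated gate by gate at the average of 23.33 pulses~\cite{Lohof2026}, it needs about $46.7M_d$.

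\subsection{Quantum Approximate Optimization Algorithm}

A QAOA layer applies $e^{-i\beta H}$ with $H=\sum_{j<k}J_{jk}Z_jZ_k+\sum_jh_jZ_j$, followed by an $X$ rotation on every qubit. Up to phase gates, $e^{-i\beta J_{jk}Z_jZ_k}$ is a controlled phase with $\theta=-4\beta J_{jk}$. The cost unitary is thus one crossing network. Ten pulses per pair suffice whenever $|\beta J_{jk}|\le\pi/6$, and fourteen always do.

For the mixer we add a head, so the register has $2N+3$ spins. It is prepared at position 1 by the single pulse $\Pm_{01}$, up to a phase gate. During the cost unitary it waits at one end. During the mixer it moves to the other end using $G(0)$. Each step takes ten pulses for the crossing, one to restore the phase of the head, and at most four for the gate on its right neighbor. A sweep in either direction therefore applies arbitrary gates to all qubits in at most $15N$ pulses.

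Including one sweep for the initial state, $\ell$ layers take
\begin{equation}
n_{\rm QAOA}\le\ell\,n_{\max}M+15(\ell+1)N+1
\end{equation}
pulses, where $n_{\max}\in\{10,12,14\}$ is the length of the longest crossing gate used. The asymptotic saving over Parity Twine lies between 47\% and 62\%. Even for $n_{\max}=14$, the full count is below $26.67\,\ell M$ for all $N\ge6$.

\subsection{Ordinary EO Qubits as Input and Output\label{sec_convert}}

The counts above assume that the computation starts and ends in the chain encoding. A subroutine may instead have to act on ordinary EO qubits, or readout may be available only at their locations. We now give an exact conversion on the same $3N$ dots.

Let $W$ be the operator of Eqs.~\eqref{eq_W} and \eqref{eq_swap}, including its phase gates. It equals $-1$ on the spin-zero sector and on $\ket{TT}_1$ and $\ket+$, and it equals $+1$ on $\ket-$ and $\ket{TT}_2$. The mirror permutation $A(\pi)E=\Pm_{14}\Pm_{23}$ flips only the signs of $\ket{TT}_1$ and $\ket+$. Since $A(\pi)$ commutes with $W$, the operator
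\begin{equation}
\Sigma=A(\pi)\,W\,E
\end{equation}
is $-1$ for total spin zero and $+1$ otherwise. After merging adjacent pulses it has 15 pulses.

On an EO qubit and a fourth spin, $\Sigma$ is the swap of two spins $1/2$, namely the gauge and the fourth spin:
\begin{equation}
\Sigma\,(V_xg\otimes g')=V_xg'\otimes g .
\end{equation}
A gauge swap of this kind also appears in Ref.~\cite{Zeuch2020}.

Let the spins of each input qubit be ordered as single spin, then pair. The rightmost qubit is already a chain of length one. For $j=N-1,\dots,1$, we apply $\Sigma$ to qubit $j$ and the leftmost spin of the chain on its right. By Eq.~\eqref{eq_code}, this adds qubit $j$ to the chain. Its former gauge is left in an idle spin between pairs $j$ and $j+1$.

We then swap each idle spin to the nearer end of the path, outermost first. The $j$th one needs at most $2\min(j,N-j)+1$ swaps, which sums to at most $N^2/2+N$. After the computation we undo these steps. This restores every gauge spin, whatever its state. The round trip costs at most $N^2+32N$ pulses, or asymptotically two per pair.

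The QFT on ordinary EO qubits therefore takes at most $6N^2+30N$ pulses. This is asymptotically 55\% below Parity Twine for the same input, output and number of dots, and it is below $26.67M$ for all $N\ge6$. A QAOA cost unitary on ordinary EO qubits likewise takes between 12 and 16 pulses per pair asymptotically.

\section{Summary and Conclusion\label{sec_summary}}

We have shown that the dense interactions of the QFT and QAOA need less than half as many exchange pulses as the Parity Twine compilation of Ref.~\cite{Lohof2026}, and just over half for the least favorable QAOA angles. Sharing one gauge spin removes the spin-two component from neighboring qubits. A controlled phase with a SWAP then fits on four spins and takes ten pulses for $|\theta|\le2\pi/3$, and at most fourteen in general. The encoding also saves a third of the dots.

The results have several limits. We have not shown that ten pulses are optimal, nor that they suffice for every angle. For $\theta\ne0$ the ten-pulse angles must be found by root finding, whereas those of the longer sequences follow from one scalar equation. Most pulse angles depend on $\theta$, which calls for more calibration than a fixed $\mathrm{DCX}$ sequence. We have not compared depths under crosstalk constraints, and we report no simulations.

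Finally, a faulty pulse can take the chain out of the code space, and later crossings may spread this error. How it spreads, and whether the error detection of Ref.~\cite{Lohof2026} has a counterpart here, remain open. The twelve-pulse gate can be tested on five dots, where it already gives a complete two-qubit QFT.

\appendix

\section{Existence of the ten-pulse sequence\label{app_proof}}

Fix $0<\theta\le2\pi/3$. We split the sequence into two halves and reduce Eq.~\eqref{eq_ten} to two complex equations and one phase condition. We then show that the complex equations have exactly one solution with identical halves in a certain region. A parity argument yields a solution that also meets the phase condition.

\subsection{Matching two halves}

A half is described by $q=(\sigma,\delta,a)$, with $b_1=\sigma+\delta$ and $b_2=\sigma-\delta$. We abbreviate $c=\cos\sigma$, $s=\sin\sigma$, $D=\sin\delta$ and
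\begin{equation}
\rho=\sin\frac{b_1}2\sin\frac{b_2}2=\frac{\cos\delta-c}2 .
\end{equation}
Multiplying out two factors gives
\begin{multline}
R_{w_m}\!\big(b_2,\tfrac{ma}2\big)R_{w_m}\!\big(b_1,-\tfrac{ma}2\big)\,u\\
=\Big(2i\sqrt{w_m(1-w_m)}\,e^{i\sigma}k_m,\ f_m\Big)^T,
\label{eq_half}
\end{multline}
where
\begin{align}
k_1&=s\cos(a/2)+iD\sin(a/2),\nonumber\\
k_2&=s\cos a+(iD-\rho)\sin a,\nonumber\\
f_1&=e^{i\sigma}\big[c+\rho(1-e^{ia})\big],\nonumber\\
f_2&=e^{i\sigma}\big[c-\tfrac i2s+\tfrac34\rho(1-e^{2ia})\big].
\label{eq_kf}
\end{align}

Take a second half $\tilde q$ with $\sigma+\tilde\sigma=\theta/2$, and set
\begin{align}
(b_k)&=(b_1,\ b_2,\ \tilde b_2,\ \tilde b_1),\nonumber\\
(\psi_k)&=\big(-\tfrac a2,\ \tfrac a2,\ \gamma-\tfrac{\tilde a}2,\ \gamma+\tfrac{\tilde a}2\big).
\end{align}
Then $\sum_kb_k=\theta$. The inverse of the last two factors in Eq.~\eqref{eq_ten} maps $u$ to the complex conjugate of Eq.~\eqref{eq_half} for $\tilde q$, with its first entry multiplied by $e^{-im\gamma}$. Equation~\eqref{eq_ten} is therefore equivalent to
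\begin{gather}
\Phi_m(q,\tilde q):=f_m+\overline{\tilde f_m}=0,\label{eq_Phi}\\
e^{i(m\gamma+\theta/2)}k_m=\overline{\tilde k_m},\label{eq_phase}
\end{gather}
for $m=1,2$.

Suppose that $\Phi=(\Phi_1,\Phi_2)$ vanishes. The vectors in Eq.~\eqref{eq_half} have unit norm, so $|k_m|=|\tilde k_m|$. If $k_1$ or $k_2$ is zero, one of the conditions~\eqref{eq_phase} is empty and the other can be met by choosing $\gamma$. Otherwise, eliminating $\gamma$ leaves
\begin{equation}
\eta+\tilde\eta\equiv\theta/2\pmod{2\pi},\qquad\eta=\arg\big(k_2\bar k_1^{\,2}\big).
\end{equation}
Replacing $\delta$ by $-\delta$ keeps $f_m$ fixed and changes the sign of $\eta$. This can be done in each half separately. With $\zeta=|\eta|\in[0,\pi]$, a zero of $\Phi$ thus gives a ten-pulse sequence whenever $\pm\zeta\pm\tilde\zeta\equiv\theta/2$ for some choice of signs. In particular, it does so if $(\zeta,\tilde\zeta)$ lies on the boundary of the open rectangle
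\begin{equation}
\mathcal R=\big\{|\zeta-\tilde\zeta|<\tfrac\theta2<\zeta+\tilde\zeta<2\pi-\tfrac\theta2\big\}.
\end{equation}
Inside $\mathcal R$, neither $\zeta$ nor $\tilde\zeta$ equals $0$ or $\pi$.

We restrict both halves to the closure of the cell
\begin{equation}
\mathcal C=\{|\sigma|<\delta<\pi,\ 0<a<\pi\}.
\end{equation}
On its boundary $k_2\bar k_1^{\,2}$ is real. For $\delta=\pi$ or $a=0$, both $k_m$ are real. For $a=\pi$, we have $k_1=iD$ and $k_2=-s$. For $\delta=|\sigma|$, we have $\rho=0$ and $k_m=se^{\pm ima/2}$ with a common sign. Hence $(\zeta,\tilde\zeta)\in\mathcal R$ implies that both halves lie in the interior $\mathcal C$.

\subsection{The solution with identical halves}

If $q=\tilde q$, then $\sigma=\theta/4\in(0,\pi/6]$, and Eq.~\eqref{eq_Phi} says $\mathrm{Re}f_1=\mathrm{Re}f_2=0$. Let $t=\tan\sigma\le1/\sqrt3$ and $\xi=\cot(a/2)>0$. The first equation gives
\begin{equation}
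\rho=-\frac{c\,(1+\xi^2)}{2(1+t\xi)},\qquad\cos\delta=-c\,(\xi-t)\frac{\xi}{1+t\xi}.
\label{eq_rho}
\end{equation}
The second then becomes $Q(\xi)=0$, with
\begin{equation}
Q(\xi)=2+t^2+t(5+t^2)\xi-(4-t^2)\xi^2-t(1-t^2)\xi^3 .
\end{equation}
The coefficients change sign once, so $Q$ has exactly one positive root. To locate it, we expand
\begin{multline}
Q(t+e)=2+2t^2+t^4+t^6-3t(1-t^4)e\\
-(4+2t^2-3t^4)e^2-t(1-t^2)e^3 .
\end{multline}
For $t^2\le1/3$ this gives
\begin{align}
Q(t+\tfrac12)&\ge1-\tfrac{13}8t>0,\nonumber\\
Q(t+\tfrac34)&\le-\tfrac14-2t+\tfrac{22}9t^2<0 .
\end{align}
Thus $t+\frac12<\xi<t+\frac34$, and in particular $\frac12<\xi<\frac43$.

The function $\xi/(1+t\xi)$ increases with $\xi$. At $\xi=t+\frac12$ it is at least $\frac12$. At $\xi=t+\frac34$ it is at most $\frac45$, an inequality equivalent to $(t-\frac14)^2\ge0$. Equation~\eqref{eq_rho} now yields $c/4<-\cos\delta<3/5$. So there is a unique admissible $\delta$, and it lies in $(\pi/2,\pi)$. We obtain exactly one point $q_*\in\mathcal C$ with $\Phi(q_*,q_*)=0$. At this point
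\begin{equation}
\tfrac45<D\le1,\qquad0.54<\tfrac58c<-\rho<\tfrac45 .
\end{equation}

Next we bound $\zeta$. Both $k_m$ have positive imaginary parts, and
\begin{equation}
\cot\arg k_1=\frac{s\xi}D,\qquad\cot\arg k_2=\frac{s\cot a-\rho}D .
\end{equation}
The first ratio lies in $(0,5/6)$, so $50^\circ<\arg k_1<90^\circ$. For the second we use $\cot a=(\xi^2-1)/2\xi$, which gives $s\cot a<7/48$. If $\xi<1$, then $s\cot a>-\frac32t(\frac12-t)\ge-\frac3{32}$, and otherwise $s\cot a\ge0$. The second ratio therefore lies in $(0.44,1.19)$, so $30^\circ<\arg k_2<70^\circ$. It follows that
\begin{equation}
30^\circ<\zeta=2\arg k_1-\arg k_2<150^\circ .
\end{equation}
Since $\theta/4\le30^\circ$, the point $(\zeta,\zeta)$ lies in $\mathcal R$.

We also need the differential of $\Phi$ at $(q_*,q_*)$ to map onto $\mathbb C^2$. Keep $\sigma$ and $\tilde\sigma$ fixed and use $(\rho,a)$ as coordinates, which is allowed because $D\neq0$. Equal variations of the two halves change $\Phi_m$ by $2\,\mathrm{Re}\,df_m$, and opposite variations change it by $2i\,\mathrm{Im}\,df_m$. From Eq.~\eqref{eq_kf}, the Jacobians of $\mathrm{Re}(f_1,f_2)$ and $\mathrm{Im}(f_1,f_2)$ with respect to $(\rho,a)$ are
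\begin{equation}
-\tfrac32\,\rho\,\sin^2\frac a2\,\big[2\sin a\mp\sin(2\sigma+2a)\big].
\end{equation}
Both are nonzero, because $\rho\ne0$ and $\sin a=2\xi/(1+\xi^2)>4/5$.

\subsection{Parity argument}

Assume that no ten-pulse sequence of the above form exists for this $\theta$. Let $\mathcal Z$ be the zero set of $\Phi$ in $\overline{\mathcal C}\times\overline{\mathcal C}$, subject to $\sigma+\tilde\sigma=\theta/2$. It is compact. By our assumption, no $k_m$ or $\tilde k_m$ vanishes on $\mathcal Z$, and the continuous map $(\zeta,\tilde\zeta)$ avoids the boundary of $\mathcal R$ there. The subset $\mathcal K\subset\mathcal Z$ that is mapped into $\mathcal R$ is therefore compact.

This subset is the entire zero set of $\Phi$ in the five-dimensional manifold
\begin{multline}
\mathcal M=\big\{(q,\tilde q)\in\mathcal C\times\mathcal C:\ \sigma+\tilde\sigma=\theta/2,\\
k_1k_2\tilde k_1\tilde k_2\ne0,\ (\zeta,\tilde\zeta)\in\mathcal R\big\}.
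\end{multline}
The exchange $\iota(q,\tilde q)=(\tilde q,q)$ preserves $\mathcal M$ and conjugates $\Phi$. By the previous subsection, it has exactly one fixed point in $\mathcal K$, and $d\Phi$ is surjective there.

Choose an $\iota$-invariant open neighborhood $\mathcal O$ of $\mathcal K$ with compact closure in $\mathcal M$. With $\Delta=q-\tilde q\in\mathbb R^3$, define
\begin{equation}
\Phi'=\Phi+\varepsilon|\Delta|^2+i\Lambda\Delta,\qquad\varepsilon\in\mathbb R^2,\ \Lambda\in\mathbb R^{2\times3}.
\end{equation}
The exchange $\iota$ conjugates $\Phi'$ as well, and $\Phi'=\Phi$ where $\Delta=0$. Where $\Delta\ne0$, the derivative of $\Phi'$ with respect to $(\varepsilon,\Lambda)$ maps onto $\mathbb C^2$. By the parametric transversality theorem~\cite{GP}, zero is then a regular value of $\Phi'$ on $\{\Delta\neq0\}$ for almost all $(\varepsilon,\Lambda)$. We choose such parameters small enough that $\Phi'$ has no zero on the boundary of $\mathcal O$ and that $(q_*,q_*)$ remains a regular point.

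The zero set of $\Phi'$ in $\mathcal O$ is now a compact one-dimensional manifold without boundary, that is, a finite union of circles. The involution $\iota$ acts on it with exactly one fixed point, and it maps the circle through that point to itself. Removing the point leaves an open interval with a continuous involution that has no fixed point. This contradicts the intermediate value theorem, since such an involution exchanges any point with its image and so has a fixed point between them.

The assumption is therefore false, and Eq.~\eqref{eq_ten} has a solution with $\sum_kb_k=\theta$ for every $0<\theta\le2\pi/3$.

\end{document}
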